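\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Daugavet indices and stability of the Daugavet equation]{Daugavet indices of thickness under renorming and stability of the Daugavet equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

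\begin{abstract}
We prove that a separable Banach space fails the Radon-Nikod\'ym property if, and only if, for every $\eps>0$ it has an equivalent norm whose Daugavet index of thickness of slices is at least $2-\eps$. The indices for weakly open sets and for convex combinations of slices characterise in the same way the failure of the convex point of continuity property and of strong regularity. In these norms every weakly compact operator satisfies $\Vert I+T\Vert\geq 1+(1-\eps)\Vert T\Vert$. In contrast, an additive error in the Daugavet equation can be corrected: a separable space in which $\Vert I+T\Vert\geq c+\Vert T\Vert$ for some $c>0$ and all rank-one operators $T$ is $1/c$-isomorphic to a space with the Daugavet property. Examples show that the first result needs separability and that the second one fails for $c=0$.
\end{abstract}

\maketitle

\section{Introduction}

Slices, relatively weakly open sets and convex combinations of slices describe two opposite ends of the geometry of Banach spaces. Asking for small sets of these kinds inside every bounded closed convex set leads to the \textit{Radon-Nikod\'ym property (RNP)}, the \textit{convex point of continuity property (CPCP)} and \textit{strong regularity}. Asking that, in the unit ball, they reach as far as possible from every unit vector leads to the \textit{Daugavet property}, which means that the Daugavet equation
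$$\Vert I+T\Vert=1+\Vert T\Vert$$
holds for every rank-one operator $T$ on the space. This last property depends on the norm, but it has strong isomorphic consequences. A space enjoying it fails the RNP \cite{woj}, contains $\ell_1$ \cite{kssw} and has no unconditional basis \cite{kadets}.

The \textit{Daugavet indices of thickness} of \cite{rueda18,hllnr} interpolate between the two ends. The first one is
$$\mathcal T^s(X):=\inf\Big\{\sup_{y\in U}\Vert x-y\Vert:\ x\in S_X,\ U\text{ is a slice of }B_X\Big\}.$$
The indices $\mathcal T(X)$ and $\mathcal T^{cc}(X)$ are obtained by letting $U$ run over the non-empty relatively weakly open subsets of $B_X$ and over the convex combinations of slices of $B_X$, respectively. One has $0\leq\mathcal T^{cc}(X)\leq\mathcal T(X)\leq\mathcal T^s(X)\leq2$, and each index equals $2$ exactly when $X$ has the Daugavet property \cite{kssw,shv}.

It is less clear what an index close to $2$ says about a space. Rueda Zoca proved in \cite[Theorem 1.2]{rz} that a space with the Daugavet property can be renormed so that $\mathcal T^{cc}\geq2-\eps$ while some slice has diameter less than $2$. So isometric consequences of the Daugavet property may be lost for every positive $\eps$. These examples are still isomorphic to Daugavet spaces, so they say nothing about the isomorphic consequences.

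For spaces which are only assumed to fail the RNP, the renorming theorems in the literature stop at the value $1$. Schachermayer, Sersouri and Werner obtained slices of diameter at least $1-\eps$ \cite{ssw}, and Ivakhno obtained slices of radius at least $1-\eps$ \cite[Theorem 2]{ivakhno}, which gives $\mathcal T^s\geq 1-\eps$. Larger diameters are available in particular spaces (see \cite{blr,lr,rz}), but diameters alone do not push the indices beyond $1$. For instance, all convex combinations of slices of $B_{c_0}$ have diameter $2$, and the three indices of $c_0$ equal $1$.

This paper answers two questions for separable spaces. First, which spaces have equivalent norms with indices close to $2$? Second, is there an approximate Daugavet equation which forces a space to be isomorphic to one with the Daugavet property?

The answer to the first question is that only the obvious obstructions exist.

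\begin{theorem}\label{theo:main}
Let $X$ be a separable Banach space and $0<\eps<1$.
\begin{enumerate}
\item If $X$ fails the RNP, it has an equivalent norm with $\mathcal T^s\geq2-\eps$.
\item If $X$ fails the CPCP, it has an equivalent norm with $\mathcal T\geq2-\eps$.
\item If $X$ is not strongly regular, it has an equivalent norm with $\mathcal T^{cc}\geq2-\eps$.
\end{enumerate}
In each case the new norm $\vert\cdot\vert$ can be chosen so that $\frac13\Vert\cdot\Vert\leq\vert\cdot\vert\leq\frac{14}{\eps}\Vert\cdot\Vert$ and
\begin{equation}\label{eq:main}
\sup_{y\in U}\vert x+y\vert\geq(1-\eps)\vert x\vert+1
\end{equation}
for every $x\in X$ and every slice (respectively, non-empty relatively weakly open subset, convex combination of slices) $U$ of the new unit ball. Consequently, $\vert I+T\vert\geq1+(1-\eps)\vert T\vert$ for every weakly compact operator $T$ on $X$.
\end{theorem}

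This gives a zero-two law for each index.

\begin{corollary}\label{coro:law}
Let $X$ be a separable Banach space. The supremum of $\mathcal T^s$ (respectively $\mathcal T$, $\mathcal T^{cc}$) over all equivalent norms on $X$ is $0$ if $X$ has the RNP (respectively has the CPCP, is strongly regular), and it is $2$ otherwise.
\end{corollary}

For example, $c_0$ has an equivalent norm with $\mathcal T^{cc}\geq2-\eps$, although it has an unconditional basis and a separable dual. Theorem \ref{theo:main} can also be read as an approximate converse to the fact that Daugavet spaces fail the RNP.

The answer to the second question depends on how the error is measured. Theorem \ref{theo:main} shows that an error proportional to $\Vert T\Vert$ cannot be corrected, however small the proportion. On the other hand, every constant error smaller than $1$ can be corrected.

\begin{theorem}\label{theo:stab}
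Let $X$ be a separable Banach space and $0<c\leq1$. Assume that
\begin{equation}\label{eq:additive}
\Vert I+T\Vert\geq c+\Vert T\Vert
\end{equation}
for every rank-one operator $T$ on $X$. Then $X$ has an equivalent norm $\vert\cdot\vert$ with the Daugavet property such that $\Vert\cdot\Vert\leq\vert\cdot\vert\leq\frac1c\Vert\cdot\Vert$.
\end{theorem}

Thus the Daugavet equation is stable: if it holds up to an additive error $\eps<1$, then the space is $(1-\eps)^{-1}$-isomorphic to one in which it holds exactly. Lower estimates of the form $\Vert I+T\Vert\geq1+\psi(\Vert T\Vert)$ go back to the work of Benyamini and Lin on $L_p$ \cite{bl}. For recent work on the isomorphic theory of spaces which do have the Daugavet property, see \cite{hamad}.

Our last result shows that the distortion in Theorem \ref{theo:main} has the best possible order, that separability is needed there, and that the condition $c>0$ in Theorem \ref{theo:stab} is the exact threshold.

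\begin{theorem}\label{theo:sharp}\
\begin{enumerate}
\item Let $0<\eps<1$. If a norm on $c_0$ satisfies $\Vert\cdot\Vert_\infty\leq\vert\cdot\vert\leq D\Vert\cdot\Vert_\infty$ and has $\mathcal T^s\geq2-\eps$, then $D\geq\frac1{2\eps}$.
\item If $Y$ is separable and $\Gamma$ is uncountable, every equivalent norm on $Y\oplus\ell_2(\Gamma)$ has $\mathcal T^s\leq1$.
\item There is a Banach space with an unconditional basis in which $\Vert I+T\Vert\geq\Vert T\Vert$ for every weakly compact operator $T$. It has no equivalent norm with the Daugavet property.
\end{enumerate}
\end{theorem}

Section \ref{sec:scheme} contains a general renorming construction. We apply it in Section \ref{sec:weak} to prove (2) and (3) of Theorem \ref{theo:main}, and in Section \ref{sec:stab} to prove Theorem \ref{theo:stab}. Spaces with the CPCP need a different argument, given in Section \ref{sec:slices}. Theorem \ref{theo:sharp} is proved in Section \ref{sec:sharp}.

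Several of our tools are borrowed. Building a convex set by adding new vertices near the old points is the idea of the Poulsen simplex, and related constructions in this area appear in \cite{aor,blr,kw}. Lemma \ref{lem:finite} is Kaplansky's compactness argument for weak closures, and Lemma \ref{lem:all} uses Blackwell's approachability argument \cite{blackwell}. The use of small combinations of slices to build trees follows Schachermayer \cite{sch}. The additional step is the averaging along the branches of a finite tree in Lemma \ref{lem:extension}.

\bigskip

\textbf{Terminology:} All spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $E^\perp\subseteq X^*$ for the annihilator of $E\subseteq X$. Given a bounded convex set $C\subseteq X$, $f\in X^*$ and $\alpha>0$, the corresponding \textit{slice} is
$$S(C,f,\alpha):=\{x\in C:f(x)>\sup f(C)-\alpha\}.$$
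From now on, a \textit{weakly open subset of $C$} is always non-empty and open in the relative weak topology. The space $X$ has the RNP (has the CPCP, is strongly regular) if every non-empty bounded closed convex subset of $X$ has slices (weakly open subsets, convex combinations of slices) of arbitrarily small diameter. See \cite{bourgin,ggms} for background.

Put $\osc(f,A):=\sup f(A)-\inf f(A)$. For bounded sets $A_i$ and $\lambda_i\geq0$ we have
\begin{equation}\label{eq:osc}
\sum_i\lambda_i\osc(f,A_i)=\osc\Big(f,\sum_i\lambda_iA_i\Big)\leq\Vert f\Vert\diam\Big(\sum_i\lambda_iA_i\Big).
\end{equation}

We use two classical facts. The first is \textit{Bourgain's lemma}: every weakly open subset of a bounded closed convex set $C$ contains a convex combination of slices of $C$ \cite[Lemma II.1]{ggms}. The second is that a weakly compact convex set is the closed convex hull of its denting points \cite{bourgin}. Applied to $\overline{T(B_X)}$, as in \cite{kssw}, it gives the following.
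\begin{itemize}
\item[(D)] If $T$ is a weakly compact operator on $X$ and $\delta>0$, there are $w\in X$ and a slice $S$ of $B_X$ such that $\Vert w\Vert>\Vert T\Vert-\delta$ and $\Vert Ty-w\Vert<\delta$ for all $y\in S$.
\end{itemize}
In particular, let $a,b\geq0$ and suppose that $\sup_{y\in S}\Vert x+y\Vert\geq a\Vert x\Vert+b$ for all $x\in X$ and all slices $S$ of $B_X$. Then $\Vert I+T\Vert\geq a\Vert T\Vert+b$ for every weakly compact $T$. Hence the statements about indices and operators in Theorem \ref{theo:main} follow from \eqref{eq:main}.

In a rooted tree, $\emptyset$ is the root, $\vert t\vert$ is the level of a node $t$, and $t^-$ is its immediate predecessor. The \textit{successors} of $t$ are the nodes $s$ with $s^-=t$. We write $s\succ t$ if $s$ is a proper descendant of $t$, and $s\succeq t$ if equality is allowed.

\section{Construction of the new unit ball}\label{sec:scheme}

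In this section $K$ is a bounded, closed, convex and symmetric subset of $X$ containing $B_X$, and we fix $0<\theta\leq1$ and $L\geq1$. The construction works whenever a functional can be reset to the value $1$ weakly close to given points of $K$, at the price of a factor $\theta$.

\begin{definition}\label{def:flex}
Let $n\in\mathbb N$. We say that $K$ is \textit{$(n,\theta,L)$-flexible} if the following holds. Let $f\in LB_{X^*}$, let $u_1,\ldots,u_n\in K$ satisfy $\vert f(u_i)\vert\leq1$, let $W_i$ be a weak neighbourhood of $u_i$, let $E\subseteq X$ be finite and let $\delta>0$. Then there are $y_i\in W_i\cap K$ and $h\in LB_{X^*}$ such that
$$\vert h(e)-\theta f(e)\vert<\delta\quad(e\in E),\qquad\vert h(y_i)-1\vert<\delta\quad(1\leq i\leq n).$$
We call such a tuple $(y_1,\ldots,y_n,h)$ a \textit{solution} for these data.
\end{definition}

Our goal is the following result.

\begin{theorem}\label{theo:scheme}
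Let $X$ be separable, let $\emptyset\neq N\subseteq\mathbb N$, and assume that $K$ is $(n,\theta,L)$-flexible for every $n\in N$. Then there is an equivalent norm $\vert\cdot\vert$, with unit ball $B$, such that $L^{-1}B_X\subseteq B\subseteq K$ and
$$\sup_{y\in U}\vert x+y\vert\geq\theta\vert x\vert+1$$
whenever $x\in X$ and $U$ is a convex combination of $n$ weakly open subsets of $B$ with $n\in N$.
\end{theorem}

Since $X^*$ need not be separable, we cannot enumerate the weak neighbourhoods of a point. The next lemma replaces such an enumeration.

\begin{lemma}\label{lem:finite}
Let $K$ be $(n,\theta,L)$-flexible, fix data as in Definition \ref{def:flex}, and let $k\in\mathbb N$. There is a finite family of solutions such that, for any $\phi_1,\ldots,\phi_k\in B_{X^*}$, one of them satisfies $\vert\phi_j(y_i-u_i)\vert<\delta$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
For each solution, the tuples $(\phi_1,\ldots,\phi_k)$ satisfying these inequalities form a weak$^*$ open subset of $(B_{X^*})^k$. Applying the definition with smaller neighbourhoods $W_i$ shows that these sets cover $(B_{X^*})^k$. Take a finite subcover.
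\end{proof}

We will choose points of $B$ and functionals bounded on $B$ at the same time. Call a pair $(V,F)$ \textit{admissible} if $V\subseteq K$ and $F\subseteq LB_{X^*}$ are finite and $\vert f(v)\vert<1$ for all $f\in F$ and $v\in V$.

We cannot simply add the solutions of Lemma \ref{lem:finite} to an admissible pair, because the functional of one solution may be large at the points of another. We therefore iterate the lemma $m$ times and average the functionals along branches. At each point, only one of the $m$ terms of the average will be out of control.

\begin{lemma}\label{lem:extension}
Let $K$ be $(n,\theta,L)$-flexible and let $(V,F)$ be admissible. Let $f\in F$, $u_1,\ldots,u_n\in V$, $x\in X$, $k\in\mathbb N$ and $\delta>0$. There is an admissible pair $(V',F')$, with $V\subseteq V'$ and $F\subseteq F'$, which has the following property. For any $\phi_1,\ldots,\phi_k\in B_{X^*}$ there are $y_1,\ldots,y_n\in V'$ and $H\in F'$ such that, for all $i$ and $j$,
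$$\vert\phi_j(y_i-u_i)\vert<\delta\quad\text{and}\quad H(x+y_i)>\theta f(x)+1-\delta.$$
\end{lemma}

\begin{proof}
Let $R:=\sup_{y\in K}\Vert y\Vert$. Choose $m\in\mathbb N$ and $\gamma>0$ so that $\rho:=1+\gamma+LR/m$ satisfies
\begin{equation}\label{eq:rho}
\frac{\theta f(x)+1-2\gamma}{\rho}>\theta f(x)+1-\delta.
\end{equation}
We construct a finite tree whose terminal nodes all have level $m$. Each node $t$ will carry points $y_1^t,\ldots,y_n^t\in K$, with $y_i^\emptyset=u_i$. Each node $s\neq\emptyset$ will also carry a functional $h_s\in LB_{X^*}$. We require the following for all $i$.
\begin{itemize}
\item[(a)] $\vert g(y_i^t)\vert<1$ for all $g\in F$ and all $t$.
\item[(b)] $\vert h_s(x)-\theta f(x)\vert<\gamma$, and $\vert h_s(v)\vert<1+\gamma$ for all $v\in V$.
\item[(c)] $\vert h_s(y_i^t)-1\vert<\gamma$ if $t\succeq s$.
\item[(d)] $\vert h_s(y_i^t)\vert<1+\gamma$ if $t\not\succ s^-$.
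\end{itemize}
We also require:
\begin{itemize}
\item[(e)] If $\vert t\vert<m$ and $\phi_1,\ldots,\phi_k\in B_{X^*}$, then some successor $s$ of $t$ satisfies $\vert\phi_j(y_i^s-y_i^t)\vert<\delta/m$ for all $i$ and $j$.
\end{itemize}

We treat the nodes one at a time, level by level. Suppose that (a)--(d) hold for the part already built, and let $t$ be a node with $\vert t\vert<m$ and no successors yet. Conditions (a), (c) and (d) impose finitely many strict inequalities on $y_i^t$, involving the functionals chosen so far. Let $W_i$ be the set of all points satisfying those same inequalities. It is a weak neighbourhood of $y_i^t$.

Let $E$ consist of $x$, the points of $V$ and all the points chosen so far. Since $f\in F$, (a) gives $\vert f(y_i^t)\vert<1$. So we may apply Lemma \ref{lem:finite} to $f$, the points $y_i^t$, the sets $W_i$ and $E$, and the tolerance $\min\{\gamma,\delta/m\}$. The solutions obtained become the successors of $t$, and (e) holds at $t$.

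Let us check that (a)--(d) still hold. Let $t'$ be a new node. Condition (a) holds at $t'$ by the choice of $W_i$. If $s$ is an old node, then $t'\succeq s$ implies $t\succeq s$, and $t'\not\succ s^-$ implies $t\not\succ s^-$. So (c) and (d) for $h_s$ pass from $t$ to $t'$, again by the choice of $W_i$.

Now let $s$ be a new node. On $E$ we have $\vert h_s-\theta f\vert<\gamma$, while $\vert f\vert<1$ on $V$ and on all the old points. This gives (b), and it gives (d) at the old nodes. Condition (d) says nothing about the new nodes, since they lie above $s^-=t$. Condition (c) concerns only the node $s$ itself, where it holds by the definition of a solution. This completes the construction.

Let $V'$ consist of $V$ and all the points $y_i^t$. For a terminal node $t$, with branch $\emptyset=s_0\prec s_1\prec\cdots\prec s_m=t$, put
$$H_t:=\frac1{\rho m}\sum_{r=1}^mh_{s_r}\in LB_{X^*}.$$
We claim that $\vert H_t\vert<1$ on $V'$. On $V$ this follows from (b). Consider a point $y_i^{t'}$. By (c) and (d), $\vert h_{s_r}(y_i^{t'})\vert<1+\gamma$ unless $t'\succ s_{r-1}$ and $t'\not\succeq s_r$. This exception occurs for at most one $r$, and the corresponding term has modulus at most $LR$. Hence $\vert H_t(y_i^{t'})\vert<(1+\gamma+LR/m)/\rho=1$.

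Let $F'$ consist of $F$ and all the functionals $H_t$. By the claim and (a), the pair $(V',F')$ is admissible. Given $\phi_1,\ldots,\phi_k$, apply (e) $m$ times to reach a terminal node $t$ with $\vert\phi_j(y_i^t-u_i)\vert<\delta$ for all $i$ and $j$. By (b), (c) and \eqref{eq:rho}, we have $H_t(x+y_i^t)>\theta f(x)+1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:scheme}]
Fix a countable dense set $Z\subseteq X$. Starting from $(\{0\},\emptyset)$, we enlarge an admissible pair $(V,F)$ by three kinds of operations.
\begin{itemize}
\item[(i)] Add to $V$ a point $z\in Z$ with $\Vert z\Vert<1/L$.
\item[(ii)] Add to $V$ a rational absolutely convex combination of points of $V$.
\item[(iii)] Let $x\in Z$, $n\in N$, $u_1,\ldots,u_n\in V$ and $k\in\mathbb N$ be given. Let $p_V$ be the Minkowski functional of $\co(L^{-1}B_X\cup V\cup-V)$. By the Hahn-Banach theorem and a slight rescaling, choose $f\in LB_{X^*}$ with $\vert f\vert<1$ on $V$ and $f(x)>p_V(x)-1/k$. Add $f$ to $F$, and then apply Lemma \ref{lem:extension} with $\delta=1/k$.
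\end{itemize}
Each operation preserves admissibility, and only countably many are available at each stage. By the usual bookkeeping we obtain an increasing sequence of admissible pairs in which every operation that becomes available is eventually performed. Let $V_\infty$ and $F_\infty$ be the unions, and put $B:=\overline{V_\infty}$.

By (i) and (ii), $B$ is convex and symmetric, and $L^{-1}B_X\subseteq B\subseteq K$. So it is the unit ball of an equivalent norm $\vert\cdot\vert$. Every member of $F_\infty$ is bounded by $1$ on $B$. Moreover, $\vert\cdot\vert\leq p_V$ at every stage.

Let $x\in Z$ and $U=\sum_{i=1}^n\lambda_iU_i$, where $n\in N$ and the $U_i$ are weakly open subsets of $B$. Choose $u_i\in U_i\cap V_\infty$. For every large enough $k$ there are $\phi_1,\ldots,\phi_k\in B_{X^*}$ such that
$$\{y\in B:\vert\phi_j(y-u_i)\vert<1/k\text{ for all }j\}\subseteq U_i\qquad(1\leq i\leq n).$$
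Operation (iii) for $x,u_1,\ldots,u_n,k$ then provides $y_i\in U_i$ and $H\in F_\infty$ with
$$\Big\vert x+\sum_{i=1}^n\lambda_iy_i\Big\vert\geq\sum_{i=1}^n\lambda_iH(x+y_i)\geq\theta\vert x\vert+1-\frac2k.$$
Letting $k\to\infty$ proves the desired inequality for $x\in Z$. Both of its sides are continuous in $x$, so it holds for all $x\in X$.
\end{proof}

\section{Weakly open sets and convex combinations of slices}\label{sec:weak}

We now produce flexible sets from the failure of the CPCP and of strong regularity. The first lemma is a standard way of finding functionals which vanish on a given finite-dimensional subspace.

\begin{lemma}\label{lem:far}
Let $E\subseteq X$ be a finite-dimensional subspace. There is a finite set $\Phi\subseteq B_{X^*}$ with the following property. If $A\subseteq X$ satisfies $\diam(A)>1$ and $\osc(\phi,A)\leq\frac1{10}$ for all $\phi\in\Phi$, then there are $y\in A$ and $g\in S_{X^*}\cap E^\perp$ with $g(y)>\frac16$.
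\end{lemma}

\begin{proof}
Choose $\Phi$ so that $\max_{\phi\in\Phi}\vert\phi(e)\vert\geq\frac9{10}\Vert e\Vert$ for all $e\in E$. Take $y,y'\in A$ with $\Vert y-y'\Vert>1$. Suppose that some $e\in E$ satisfies $\Vert y-y'-e\Vert\leq\frac13$. Then $\Vert e\Vert>\frac23$, so $\vert\phi(e)\vert>\frac35$ for some $\phi\in\Phi$. This is impossible, since $\vert\phi(e)\vert\leq\frac1{10}+\frac13$.

Thus $\dist(y-y',E)>\frac13$, and one of $y,y'$ is at distance greater than $\frac16$ from $E$. The Hahn-Banach theorem gives $g$.
\end{proof}

\begin{lemma}\label{lem:body}
If $X$ fails the CPCP (respectively, is not strongly regular), there is a closed convex symmetric set $K$ with $B_X\subseteq K\subseteq3B_X$ such that every weakly open subset (respectively, every convex combination of weakly open subsets) of $K$ has diameter greater than $1$.
\end{lemma}

\begin{proof}
By a \textit{test set} of a convex set we mean a weakly open subset in the first case, and a convex combination of weakly open subsets in the second. There is a bounded closed convex set $C_0$ for which the infimum of the diameters of its test sets is positive. In the second case this uses Bourgain's lemma. After a dilation, the infimum is $\frac32$.

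Choose a test set $C=\sum_j\mu_jO_j$ of $C_0$ with $\diam(C)\leq2$. Here the $O_j$ are convex weakly open subsets of $C_0$, and there is only one summand in the first case. By weak continuity of addition, every weakly open subset of $C$ contains a set $\sum_j\mu_jO_j'$ with each $O_j'$ weakly open in $C_0$. So every test set of $C$ has diameter greater than $1$.

Put $K:=\overline{B_X+C-C}$. A weakly open subset $U$ of $K$ contains a point $b+c_1-c_2$ with $b\in B_X$ and $c_1,c_2\in C$. Hence $U$ contains a translate of $\{c\in C:b+c-c_2\in U\}$, which is a weakly open subset of $C$. Thus every test set of $K$ contains a translate of a test set of $C$.
\end{proof}

Applied to a convex combination, Lemma \ref{lem:far} gives a functional which is large on average over the summands. We need one that is large on every summand, with a bound independent of their number.

\begin{lemma}\label{lem:all}
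Let $K\subseteq3B_X$ be convex, and assume that every convex combination of $n$ weakly open subsets of $K$ has diameter greater than $1$. Given weakly open subsets $U_1,\ldots,U_n$ of $K$ and a finite-dimensional subspace $E$, there are $y_i\in U_i$ and $g\in E^\perp$ such that $\Vert g\Vert\leq7$ and $g(y_i)\geq1$ for all $i$.
\end{lemma}

\begin{proof}
Let $\Phi$ be given by Lemma \ref{lem:far}. Choose weakly open sets $U_i^0\subseteq U_i$ on which every $\phi\in\Phi$ has oscillation at most $\frac1{10}$, and put $d_0:=0\in\mathbb R^n$.

Suppose that $d_{r-1}\in\mathbb R^n$ and weakly open sets $U_i^{r-1}\subseteq U_i^0$ have been chosen. Let $\lambda$ be a probability vector proportional to the positive part $d_{r-1}^+$, or any probability vector if $d_{r-1}^+=0$. Lemma \ref{lem:far}, applied to $\sum_i\lambda_iU_i^{r-1}$, gives $y_i^r\in U_i^{r-1}$ and $g_r\in S_{X^*}\cap E^\perp$ with $\sum_i\lambda_ig_r(y_i^r)>\frac16$. Define
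$$w_r:=\Big(\frac16-g_r(y_i^r)\Big)_{i=1}^n,\qquad d_r:=d_{r-1}+w_r,$$
$$U_i^r:=\Big\{y\in U_i^{r-1}:g_r(y)>g_r(y_i^r)-\frac1{100}\Big\}.$$
Then $\langle d_{r-1}^+,w_r\rangle\leq0$ and $\Vert w_r\Vert_2^2\leq16n$. Therefore
$$\Vert d_r^+\Vert_2^2\leq\Vert d_{r-1}^++w_r\Vert_2^2\leq\Vert d_{r-1}^+\Vert_2^2+16n.$$
After $m$ steps, every coordinate of $d_m$ is at most $4\sqrt{nm}$. So any points $y_i\in U_i^m$ satisfy
$$\frac1m\sum_{r=1}^mg_r(y_i)>\frac16-4\sqrt{\frac nm}-\frac1{100}.$$
For large $m$ the right-hand side exceeds $\frac17$, and we take $g:=\frac7m\sum_{r=1}^mg_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}, parts (2) and (3)]
Take $K$ from Lemma \ref{lem:body}. Put $N:=\{1\}$ in case (2) and $N:=\mathbb N$ in case (3). Let $\theta:=1-\eps$ and $L:=14/\eps$. By Theorem \ref{theo:scheme}, it suffices to show that $K$ is $(n,\theta,L)$-flexible for every $n\in N$.

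Fix data $f,u_i,W_i,E,\delta$ as in Definition \ref{def:flex}. We may assume that each $W_i$ is convex and weakly open, and that $\vert f(y-u_i)\vert<\delta$ for $y\in W_i$. Lemma \ref{lem:all} gives points $y_i'\in W_i\cap K$ and a functional $g$ which vanishes on $E\cup\{u_1,\ldots,u_n\}$, with $\Vert g\Vert\leq7$ and $g(y_i')\geq1$.

Since $0\leq1-\theta f(u_i)\leq2$, the segment $[u_i,y_i']\subseteq W_i\cap K$ contains a point $y_i$ with $2g(y_i)=1-\theta f(u_i)$. Put $h:=\theta f+2g$. Then $\Vert h\Vert\leq\theta L+14=L$, the functionals $h$ and $\theta f$ agree on $E$, and
$$\vert h(y_i)-1\vert=\theta\vert f(y_i-u_i)\vert<\delta.$$
Thus $(y_1,\ldots,y_n,h)$ is a solution.
\end{proof}

\section{Slices in spaces with the CPCP}\label{sec:slices}

If $X$ fails the CPCP, part (1) of Theorem \ref{theo:main} follows from part (2), because slices are weakly open. So, until that proof is finished, we assume that $X$ is separable, has the CPCP and fails the RNP. After a dilation, we can fix a bounded closed convex set $C$ such that every slice of $C$ has diameter greater than $1$ and some slice $S_\emptyset$ has diameter at most $2$. In the next three lemmas, all slices are slices of $C$.

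\begin{lemma}\label{lem:small}
Let $S$ be a slice and $\delta>0$. There is a convex combination of slices, each contained in $S$, whose diameter is less than $\delta$. In particular, $S$ contains a slice on which finitely many prescribed functionals have arbitrarily small oscillation.
\end{lemma}

\begin{proof}
Write $S=S(C,f,\alpha)$ and $S':=S(C,f,\alpha/2)$. By the CPCP, $\overline{S'}$ has a weakly open subset of diameter less than $\delta/2$. Its intersection with $S'$ is a weakly open subset of $C$. By Bourgain's lemma, this intersection contains a convex combination of slices $\sum_i\lambda_iS_i$.

Let $J:=\{i:S_i\subseteq S\}$. Choose $y_i\in S_i$, with $y_i\notin S$ for $i\notin J$. Since $\sum_i\lambda_iy_i\in S'$, we have $\alpha\sum_{i\notin J}\lambda_i<\alpha/2$. Hence $\mu:=\sum_{i\in J}\lambda_i>\frac12$, and $\sum_{i\in J}(\lambda_i/\mu)S_i$ has diameter less than $\delta$. The last assertion follows from \eqref{eq:osc}.
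\end{proof}

\begin{lemma}\label{lem:one}
Let $S$ be a slice, $E$ a finite-dimensional subspace and $\delta>0$. There are a slice $S'\subseteq S$ and $g\in E^\perp$ such that $\Vert g\Vert\leq7$ and $\vert g-1\vert<\delta$ on $S'$.
\end{lemma}

\begin{proof}
Write $S=S(C,f,\alpha)$. Choose $0<\tau<\frac1{200}$ with $2\tau^2+\tau\diam(C)<\alpha$. By Lemmas \ref{lem:small} and \ref{lem:far}, there are $y_0\in S(C,f,\tau^2)$ and $g_0\in S_{X^*}\cap E^\perp$ with $g_0(y_0)>\frac16$.

Every point $y$ of the slice $S_0:=S(C,f+\tau g_0,\tau^2)$ satisfies
$$f(y)+\tau g_0(y)>\sup f(C)-2\tau^2+\tau g_0(y_0).$$
It follows that $g_0(y)>g_0(y_0)-2\tau>\frac17$ and $f(y)>\sup f(C)-\alpha$. In particular, $S_0\subseteq S$. By Lemma \ref{lem:small}, $S_0$ contains a slice $S'$ with $\osc(g_0,S')<\delta/7$. Take $y_1\in S'$ and put $g:=g_0/g_0(y_1)$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $S_1,\ldots,S_p$ be slices, not necessarily distinct, let $E$ be a finite-dimensional subspace and let $\delta>0$. There are slices $S_j'\subseteq S_j$ and functionals $g_j\in E^\perp$ with $\Vert g_j\Vert\leq7$ such that $\vert g_j-1\vert<\delta$ on $S_j'$ and $\vert g_j\vert<\delta$ on $S_l'$ for $l\neq j$.
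\end{lemma}

\begin{proof}
These inequalities persist when the slices are shrunk. So it is enough to obtain $g_1$ and then repeat the argument for the other indices.

For each $l\neq1$, Lemma \ref{lem:small} gives a convex combination $\sum_i\lambda_{l,i}S_{l,i}$ of diameter less than $\delta/7$, with $S_{l,i}\subseteq S_l$. Pick $y_{l,i}\in S_{l,i}$. Apply Lemma \ref{lem:one} to $S_1$ and to the span of $E$ and all the points $y_{l,i}$, obtaining $S_1'$ and $g_1$. By \eqref{eq:osc}, for every $l\neq1$ there is $i$ with $\osc(g_1,S_{l,i})<\delta$. Since $g_1(y_{l,i})=0$, we can take $S_l':=S_{l,i}$.
\end{proof}

We now build a tree of slices. Fix a dense sequence $(e_j)$ in $X$ and start from $S_\emptyset$. To pass from level $l-1$ to level $l$, apply Lemma \ref{lem:small} with $\delta=1/l$ to each slice of level $l-1$. Repeating a summand with half its weight, we may assume that each combination has at least two summands. Then shrink all the new slices by Lemma \ref{lem:separate}, with $\delta=1/l$ and $E=\spann\{e_1,\ldots,e_l\}$.

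We obtain a finitely branching tree in which every node has at least two successors. Each node $t\neq\emptyset$ carries a weight $\lambda_t>0$, a slice $S_t\subseteq S_{t^-}$ and a functional $g_t$ with $\Vert g_t\Vert\leq7$. They have the following properties.
\begin{itemize}
\item[(a)] If $\vert t\vert=l-1$, then $\sum_{s^-=t}\lambda_s=1$ and $\diam\big(\sum_{s^-=t}\lambda_sS_s\big)<1/l$.
\item[(b)] If $\vert t\vert=l$, then $\vert g_t-1\vert<1/l$ on $S_t$, and $\vert g_t\vert<1/l$ on $S_s$ for every other node $s$ of level $l$.
\item[(c)] $g_t\to0$ in the weak$^*$ topology as $\vert t\vert\to\infty$.
\end{itemize}

For $s\succeq t$, let $\lambda(s|t)$ be the product of the weights $\lambda_r$ with $t\prec r\preceq s$. For fixed $t$, the sets
$$C_{t,l}:=\sum_{s\succeq t,\ \vert s\vert=l}\lambda(s|t)S_s\qquad(l>\vert t\vert)$$
decrease with $l$, because slices are convex. By (a), $\diam(C_{t,l})\leq1/l$. So their closures have exactly one common point $x_t$, and $x_t\in\overline{S_t}$. By this uniqueness and by \eqref{eq:osc}, for $l>\vert t\vert$ and $f\in X^*$ we have
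\begin{equation}\label{eq:bush}
x_t=\sum_{s\succeq t,\ \vert s\vert=l}\lambda(s|t)x_s,\qquad\sum_{s\succeq t,\ \vert s\vert=l}\lambda(s|t)\osc(f,S_s)\leq\frac{\Vert f\Vert}l.
\end{equation}
Combining (b) with the first identity gives
\begin{equation}\label{eq:biort}
\begin{aligned}
\vert g_t(x_s)-1\vert&\leq1/\vert t\vert&&\text{if }s\succeq t,\\
\vert g_t(x_s)\vert&\leq1/\vert t\vert&&\text{if $s$ and $t$ are incomparable.}
\end{aligned}
\end{equation}

The new unit ball is obtained by attaching a separate subtree to each point of a dense subset of a small ball.

\begin{proof}[Proof of Theorem \ref{theo:main}, part (1)]
Choose a sequence $(t_n)$ of pairwise incomparable nodes and a dense sequence $(z_n)$ in $\frac\eps{14}B_X$. Define
$$w_s:=z_n+x_s-x_{t_n}\qquad(n\in\mathbb N,\ s\succeq t_n),$$
and let $B$ be the closed convex hull of the points $\pm w_s$. Since $w_{t_n}=z_n$ and $\diam(S_\emptyset)\leq2$, we have $\frac\eps{14}B_X\subseteq B\subseteq3B_X$. Let $\vert\cdot\vert$ be the norm with unit ball $B$. By \eqref{eq:bush}, for every $l$ the set $B$ is already the closed convex hull of the points $\pm w_s$ with $\vert s\vert\geq l$.

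Fix $x\in X$ and a slice $S=S(B,\phi,\alpha)$. Replacing $x$ and $S$ by $-x$ and $-S$ if necessary, we may assume that $w_{s_0}\in S$ for some $n$ and some $s_0\succeq t_n$. Choose $f\in X^*$ with $\vert f\vert\leq1$ on $B$ and $f(x)=\vert x\vert$. Put
$$p:=1-\frac{\sup\phi(B)-\phi(w_{s_0})}{\alpha}>0.$$

Let $l>\vert s_0\vert$. By \eqref{eq:bush}, $w_{s_0}$ is the average of the points $w_t$ with $t\succeq s_0$ and $\vert t\vert=l$, with weights $\lambda(t|s_0)$. By Markov's inequality, those which belong to $S$ have total weight at least $p$. The second part of \eqref{eq:bush} then gives a node $t=t(l)\succeq s_0$ of level $l$ such that
$$w_t\in S\quad\text{and}\quad\osc(f,S_t)\leq\frac{\Vert f\Vert}{pl}.$$
Define
$$a:=1-(1-\eps)f(w_t)\in[0,2],\qquad h:=(1-\eps)f+ag_t.$$

We estimate $h(w_s)$ for $\vert s\vert\geq l$. Below, $o(1)$ tends to $0$ as $l\to\infty$, uniformly in $s$. By (c), $g_t(z_n-x_{t_n})=o(1)$ and $g_t(x)=o(1)$. There are three cases, and we use \eqref{eq:biort} in each of them.
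\begin{itemize}
\item If $s\succeq t$, then $f(w_s)=f(w_t)+o(1)$ and $g_t(w_s)=1+o(1)$. Hence $h(w_s)=1+o(1)$.
\item If $s\succeq t_n$ but $s\not\succeq t$, then $g_t(w_s)=o(1)$. Hence $\vert h(w_s)\vert\leq1-\eps+o(1)$.
\item If $s\succeq t_m$ with $m\neq n$, then both $s$ and $t_m$ are incomparable with $t$. So $\vert g_t(w_s)\vert\leq\vert g_t(z_m)\vert+o(1)\leq\eps/2+o(1)$. Hence $\vert h(w_s)\vert\leq1+o(1)$.
\end{itemize}
Thus $\vert h\vert\leq1+o(1)$ on $B$, whereas
$$h(x+w_t)=(1-\eps)\vert x\vert+1+o(1).$$
Since $w_t\in S$, letting $l\to\infty$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:law}]
By Theorem \ref{theo:main}, it only remains to show that each index vanishes under the corresponding property. Fix any equivalent norm and $\delta>0$. If $X$ has the RNP, then $B_X$ has a slice of diameter less than $\delta$. This slice contains a unit vector, so $\mathcal T^s(X)=0$.

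For the other two cases let $S:=S(B_X,f,\delta)$ with $\Vert f\Vert=1$. The intersection of $S$ with a weakly open subset of $\overline S$ is a weakly open subset of $B_X$. Hence, if $X$ has the CPCP, $\overline S$ contains a weakly open subset of $B_X$ of diameter less than $\delta$. If $X$ is strongly regular, the same observation and Bourgain's lemma show that $\overline S$ contains a convex combination of slices of $B_X$ of diameter less than $\delta$. Every point of $\overline S$ is within $\delta$ of a unit vector, so the corresponding index is at most $2\delta$.
\end{proof}

\begin{remark}
The examples recalled in \cite{rz} separate the indices by means of spaces with $\mathcal T^s\geq1$ and $\mathcal T=0$, or with $\mathcal T\geq1$ and $\mathcal T^{cc}=0$. Both gaps can be made arbitrarily close to $2$. The predual of $JT_\infty$ has the CPCP and fails the RNP \cite{gms87}, so it has a norm with $\mathcal T^s\geq2-\eps$ and $\mathcal T=0$. The strongly regular space without the CPCP constructed in \cite{gms90} has a norm with $\mathcal T\geq2-\eps$ and $\mathcal T^{cc}=0$.
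\end{remark}

\section{Stability of the Daugavet equation}\label{sec:stab}

Here we prove Theorem \ref{theo:stab} by applying the construction of Section \ref{sec:scheme} with $\theta=1$. The first step adapts arguments from \cite{kssw} and \cite{shv}.

\begin{lemma}\label{lem:additive}
Let $0<c\leq1$ and assume that \eqref{eq:additive} holds for every rank-one operator. Then, for all $x\in X$ and $c'<c$, the set
$$G(x,c'):=\{y\in B_X:\Vert x+y\Vert>\Vert x\Vert+c'\}$$
is open and dense in the relative weak topology of $B_X$.
\end{lemma}

\begin{proof}
Openness follows from the weak lower semicontinuity of the norm. We first show that $G(x,c')$ meets every slice $S=S(B_X,\phi,\alpha)$ with $\Vert\phi\Vert=1$. We may assume that $c'>0$. The case $x=0$ is clear, so let $x\neq0$.

For $t>0$, apply \eqref{eq:additive} to the operator $y\mapsto t\phi(y)x$. We get $y\in B_X$ with $\phi(y)\geq0$ and
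$$\Vert y+t\phi(y)x\Vert>t\Vert x\Vert+c'.$$
The left-hand side is at most $1+t\phi(y)\Vert x\Vert$, so $\phi(y)>1-1/(t\Vert x\Vert)$. If $t$ is large, then $y\in S$ and $t\phi(y)\geq1$. In that case
$$\Vert x+y\Vert\geq\Vert y+t\phi(y)x\Vert-(t\phi(y)-1)\Vert x\Vert>\Vert x\Vert+c'.$$

Next consider a convex combination of slices $\sum_i\lambda_iS_i$ with all $\lambda_i>0$. By homogeneity, for any $z\in X$ there is $y_i\in S_i$ with $\Vert z+\lambda_iy_i\Vert>\Vert z\Vert+\lambda_ic'$. Choosing the $y_i$ one after another, we obtain $\sum_i\lambda_iy_i\in G(x,c')$. Density now follows from Bourgain's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stab}]
We show that $B_X$ is $(1,1,1/c)$-flexible. Let $\Vert f\Vert\leq1/c$, let $W$ be a weak neighbourhood of a point of $B_X$, let $E\subseteq X$ be finite and let $\delta>0$. Put $Z:=\spann(E)$. Choose $0<\kappa<1$ and $0<c''<c'<c$ such that $\kappa\vert f(e)\vert<\delta$ for $e\in E$ and $1-c''/c<\delta$.

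Take a finite $\frac{c'-c''}2$-net of $\frac2\kappa B_Z$. By Lemma \ref{lem:additive}, there is $y\in W\cap B_X$ which belongs to $G(z,c')$ for every $z$ in the net. Then $\Vert z+y\Vert\geq\Vert z\Vert+c''$ for all $z\in\frac2\kappa B_Z$. If $z\in Z$ and $\Vert z\Vert>2/\kappa$, then
$$\Vert z+y\Vert\geq\Vert z\Vert-1\geq(1-\kappa)\Vert z\Vert+1.$$
By homogeneity and the symmetry of $Z$, it follows that
$$\Vert z+ty\Vert\geq(1-\kappa)\Vert z\Vert+c''\vert t\vert\qquad(z\in Z,\ t\in\mathbb R).$$
Hence the formula $h(z+ty):=(1-\kappa)f(z)+tc''/c$ defines a functional of norm at most $1/c$ on $Z\oplus\mathbb Ry$. Any Hahn-Banach extension of it, together with $y$, is a solution in the sense of Definition \ref{def:flex}.

Theorem \ref{theo:scheme} now gives a norm $\vert\cdot\vert$ whose unit ball $B$ satisfies $cB_X\subseteq B\subseteq B_X$ and $\sup_{y\in S}\vert x+y\vert\geq\vert x\vert+1$ for all $x\in X$ and all slices $S$ of $B$. By (D), this norm has the Daugavet property.
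\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{theo:stab} does not imply the Daugavet property for the given norm. Let $0<c<1$, and give $L_1[0,1]\oplus L_1[0,1]$ the norm
$$\Vert(x_1,x_2)\Vert:=\max\{\Vert x_1\Vert+c\Vert x_2\Vert,\ c\Vert x_1\Vert+\Vert x_2\Vert\}.$$
Every slice of its ball contains a set $aS_1\times bS_2$, where $S_1,S_2$ are slices of $B_{L_1}$, $a,b\geq0$ and $a+b\geq1$. The Daugavet property of $L_1$ therefore gives $\sup_{y\in S}\Vert x+y\Vert\geq\Vert x\Vert+c$ for every $x$ and every slice $S$. So \eqref{eq:additive} holds. On the other hand, a unit vector $(x_1,0)$ and thin slices given by a functional $(0,\phi)$ show that $\mathcal T^s\leq1+c<2$.
\end{remark}

\section{Optimality of the results}\label{sec:sharp}

We finish by proving the three parts of Theorem \ref{theo:sharp}.

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part (1)]
By a limiting argument, we may assume that $\mathcal T^s>2-\eps$. Let $B$ be the unit ball of $\vert\cdot\vert$, let $S$ be a slice of $B$ and let $\vert x\vert\geq1$. There are $y\in S$ and a functional $h$, bounded by $1$ on $B$, such that $h(x/\vert x\vert)+h(y)>2-\eps$. Both summands are at most $1$ and $\vert x\vert\geq1$, so
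\begin{equation}\label{eq:growth}
\vert x+y\vert\geq h(x+y)\geq(1-\eps)\vert x\vert+1.
\end{equation}

Fix $\eta>0$ and $x_0$ with $\vert x_0\vert=1$. Given $x_{j-1}$, choose $n_j$ so that the coordinates of $x_{j-1}$ beyond $n_j$ have modulus less than $2^{-j}\eta$. By (D), there is a slice $S_j$ of $B$ on which each of the first $n_j$ coordinates has oscillation less than $2^{-j}\eta$. Apply \eqref{eq:growth} first with $S_j$ and then with $-S_j$. This defines
$$x_j:=x_{j-1}+y_j-y_j',\qquad y_j,y_j'\in S_j.$$

The increasing map $s\mapsto(1-\eps)s+1$ has the attracting fixed point $1/\eps$. Hence $\liminf_j\vert x_j\vert\geq1/\eps$. On the other hand, $\Vert y_j-y_j'\Vert_\infty\leq2$, so
$$\Vert x_j\Vert_\infty\leq\max\{\Vert x_{j-1}\Vert_\infty,2\}+2^{-j}\eta.$$
Thus $\Vert x_j\Vert_\infty\leq2+\eta$ for all $j$, and $1/\eps\leq D(2+\eta)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part (2)]
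Let $\vert\cdot\vert$ be an equivalent norm on $X:=Y\oplus\ell_2(\Gamma)$. Every functional on $X$ vanishes on $\ell_2(\Gamma\setminus\Gamma')$ for some countable set $\Gamma'$. So we can choose countable sets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots\subseteq\Gamma$ such that the separable space $Y\oplus\ell_2(\Gamma_j)$ is normed by norm-one functionals which vanish on $\ell_2(\Gamma\setminus\Gamma_{j+1})$.

Let $P$ be the natural projection onto $Y\oplus\ell_2(\bigcup_j\Gamma_j)$. If $Px\in Y\oplus\ell_2(\Gamma_j)$, those functionals agree at $x$ and at $Px$, so $\vert Px\vert\leq\vert x\vert$. By density, $\vert P\vert\leq1$.

The operator $Q:=I-P$ is a non-zero weakly compact projection, so $\vert Q\vert\geq1$. Given $0<\delta<1$, (D) provides $w$ with $t:=\vert w\vert>1-\delta$ and a slice $S$ of the unit ball on which $\vert Qy-w\vert<\delta$. For $y\in S$ we have
$$y-\frac wt=\Big(1-\frac1t\Big)y+\frac1tPy+\frac1t(Qy-w).$$
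The norm of this vector is at most $\vert1-\frac1t\vert+\frac{1+\delta}t\leq\frac{1+2\delta}{1-\delta}$. Since $w/t$ is a unit vector and $\delta$ is arbitrary, $\mathcal T^s\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}, part (3)]
Let $(e_i)$ be the unit vectors of $c_{00}$, and let $P_A$ be the coordinate projection associated with $A\subseteq\mathbb N$. We define symmetric convex bodies $B_j\subseteq\mathbb R^{n_j}$ which are invariant under every $P_A$. Start with $n_1=1$ and $B_1=[-1,1]$.

Given $B_j$, choose $u_j\in B_j$, and put $n_{j+1}:=n_j+j$ and $I_j:=\{n_j+1,\ldots,n_{j+1}\}$. Let $B_{j+1}$ be the absolutely convex hull of $B_j$ and the vectors
$$P_A(u_j+e_i)\quad(i\in I_j),\qquad P_A\Big(\sum_{i\in I_j}e_i\Big),$$
where $A$ runs over all subsets of $\mathbb N$. We arrange the choices so that every point of $\bigcup_jB_j$ with rational coordinates occurs infinitely often in $(u_j)$.

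The projection of $B_{j+1}$ onto $\mathbb R^{n_j}$ is $B_j$. So the bodies $B_j$ define a norm on $c_{00}$ for which every $P_A$ is a contraction. Its completion $X$ has $(e_i)$ as an unconditional basis. By \cite{kadets}, no equivalent norm on $X$ has the Daugavet property.

By (D), it remains to prove that $\sup_{y\in S}\Vert x+y\Vert\geq\Vert x\Vert$ for every $x\in c_{00}$ and every slice $S=S(B_X,\phi,\alpha)$. Take a rational point $u\in S\cap\bigcup_jB_j$ and a large $j$ with $u_j=u$ and $x\in\mathbb R^{n_j}$. Since $\Vert\sum_{i\in I_j}e_i\Vert\leq1$, some $i\in I_j$ satisfies $\phi(e_i)\geq-\Vert\phi\Vert/j$. Hence $y:=u+e_i$ belongs to $S$ if $j$ is large enough.

Choose a functional $f$ on $\mathbb R^{n_j}$, bounded by $1$ on $B_j$, with $f(x)=\Vert x\Vert$. Extend it to a functional $h$ on $\mathbb R^{n_{j+1}}$ by setting $h(e_i):=-f(u)$ and $h(e_{i'}):=0$ for the other $i'\in I_j$. At each new generator of $B_{j+1}$, the value of $h$ is one of
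$$f(P_Au),\qquad -f(P_{\mathbb N\setminus A}u),\qquad -f(u),\qquad 0.$$
So $\vert h\vert\leq1$ on $B_{j+1}$. Since $h(y)=0$, we conclude that $\Vert x+y\Vert\geq h(x+y)=\Vert x\Vert$.
\end{proof}

\begin{remark}
By Theorem \ref{theo:sharp} and Ivakhno's result quoted in the introduction, the supremum of $\mathcal T^s$ over the equivalent norms on $c_0\oplus\ell_2(\Gamma)$ is exactly $1$ when $\Gamma$ is uncountable. We do not know whether this supremum belongs to $\{0,1,2\}$ for every Banach space. Nor do we know whether Theorem \ref{theo:stab} holds without separability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aor} S. Argyros, E. Odell and H. Rosenthal, \textit{On certain convex subsets of $c_0$}, Lecture Notes in Math. 1332, Springer, 1988, 80--111.

\bibitem{blr} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \textit{Extreme differences between weakly open subsets and convex combinations of slices in Banach spaces}, Adv. Math. \textbf{269} (2015), 56--70.

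\bibitem{bl} Y. Benyamini and P.-K. Lin, \textit{An operator on $L^p$ without best compact approximation}, Israel J. Math. \textbf{51} (1985), 298--304.

\bibitem{blackwell} D. Blackwell, \textit{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{bourgin} R. D. Bourgin, \textit{Geometric aspects of convex sets with the Radon-Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{ggms} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \textit{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no. 378.

\bibitem{gms87} N. Ghoussoub, B. Maurey and W. Schachermayer, \textit{A counterexample to a problem about points of continuity in Banach spaces}, Proc. Amer. Math. Soc. \textbf{99} (1987), 278--282.

\bibitem{gms90} N. Ghoussoub, B. Maurey and W. Schachermayer, \textit{Geometrical implications of certain infinite-dimensional decompositions}, Trans. Amer. Math. Soc. \textbf{317} (1990), 541--584.

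\bibitem{hllnr} R. Haller, J. Langemets, V. Lima, R. Nadel and A. Rueda Zoca, \textit{On Daugavet indices of thickness}, J. Funct. Anal. \textbf{280} (2021), 108846.

\bibitem{hamad} S. Hamad, \textit{Tensor products and the isomorphic theory of Daugavet spaces}, preprint (2026), arXiv:2611.02060.

\bibitem{ivakhno} Y. Ivakhno, \textit{On sets with extremely big slices}, Zh. Mat. Fiz. Anal. Geom. \textbf{2} (2006), 94--103.

\bibitem{kadets} V. Kadets, \textit{Some remarks concerning the Daugavet equation}, Quaestiones Math. \textbf{19} (1996), 225--235.

\bibitem{kssw} V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, \textit{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{kw} V. Kadets and D. Werner, \textit{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{lr} G. L\'opez-P\'erez and A. Rueda Zoca, \textit{Strongly regular Banach spaces with big weakly open subsets in the unit ball}, preprint (2026), arXiv:2607.12471.

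\bibitem{rueda18} A. Rueda Zoca, \textit{Daugavet property and separability in Banach spaces}, Banach J. Math. Anal. \textbf{12} (2018), 68--84.

\bibitem{rz} A. Rueda Zoca, \textit{Diameter, radius and Daugavet index of thickness of slices in Banach spaces}, arXiv preprint (2023).

\bibitem{sch} W. Schachermayer, \textit{The Radon-Nikod\'ym property and the Kre\u{\i}n-Milman property are equivalent for strongly regular sets}, Trans. Amer. Math. Soc. \textbf{303} (1987), 673--687.

\bibitem{ssw} W. Schachermayer, A. Sersouri and E. Werner, \textit{Moduli of non-dentability and the Radon-Nikod\'ym property}, Israel J. Math. \textbf{65} (1989), 225--256.

\bibitem{shv} R. Shvydkoy, \textit{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\bibitem{woj} P. Wojtaszczyk, \textit{Some remarks on the Daugavet equation}, Proc. Amer. Math. Soc. \textbf{115} (1992), 1047--1052.

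\end{thebibliography}

\end{document}
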